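\documentclass[11pt,oneside,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\C{{\mathbb C}}
\newcommand\R{{\mathbb R}}
\newcommand\g{{\mathfrak{g}}}
\newcommand\cZ{{\mathcal Z}}
\newcommand\cB{{\mathcal B}}
\newcommand\cK{{\mathcal K}}
\DeclareMathOperator{\Span}{Span}

\begin{document}
\title[A normal form for tamed almost complex structures]
{A normal form for tamed almost complex structures on four dimensional Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Li and Tomassini proved that a tamed almost complex structure $J$ on a
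$4$-dimensional Lie algebra is almost K\"ahler, provided that the space $B$ of
boundary $2$-vectors satisfies $B\wedge B=0$. We give a short and direct proof.
The elements of $B$ have a common factor, and this vector extends to a complex
basis whose standard K\"ahler form is closed. No convexity argument and no
Lorentzian geometry is involved. For unimodular Lie algebras we also obtain
short proofs of their cohomological $J$-decomposition, their cohomological
criterion for tameness and their description of the symplectic cones.
\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}
The subject of this note is Donaldson's tame/compatible question
\cite[Question 2]{D} in the setting of four dimensional Lie algebras.

Let $\g$ be a real Lie algebra and $J$ an almost complex structure on it, that
is, a linear map with $J^2=-\mathrm{id}$. Denote by $B\subset\Lambda^2(\g)$ the
space of boundary $2$-vectors. A $2$-form on $\g$ is closed exactly when it
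vanishes on $B$.

\begin{definition}
A $2$-form $\omega$ is \emph{positive} if $\omega(x,Jx)>0$ for all $x\neq0$. A
closed positive form is said to \emph{tame} $J$; it is \emph{compatible} with
$J$ if moreover $\omega(J\cdot,J\cdot)=\omega$. We call $J$ \emph{tamed} if it
has a taming form, and \emph{almost K\"ahler} if it has a compatible one.
\end{definition}

Our main purpose is a simpler proof of the following result of Li and Tomassini
\cite[Theorem 0.2]{LT} (see Theorem \ref{normal} and Corollary \ref{five}).

\begin{theorem}\label{main}
If $\dim\g=4$ and $B\wedge B=0$, then every tamed almost complex structure on
$\g$ is almost K\"ahler, and conversely.
\end{theorem}

We show that a tamed $J$ admits a basis $f_1$, $f_2=Jf_1$, $f_3$, $f_4=Jf_3$
with
\[
B\subset\Span\{f_1\wedge f_3,\ f_1\wedge f_4\}.
\]
The standard form $f^1\wedge f^2+f^3\wedge f^4$ then vanishes on $B$, and so it
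is the required compatible form. Finding the basis takes two short paragraphs.

The earlier proofs go by duality. In \cite{LT}, the Hahn--Banach theorem is
used, in the manner of Sullivan \cite{S} and Harvey--Lawson \cite{HL}, to reduce
the problem to showing that the $J$-invariant projection of $B$ misses the cone
of positive $2$-vectors; this is then deduced from the signatures of the wedge
product on invariant and anti-invariant $2$-vectors. Cubas and Dr\u{a}ghici
\cite{CD} replace Hahn--Banach by orthogonal complements and the light cone in
the Minkowski space of invariant forms. Their theorem is sharper: they show that,
on an oriented symplectic $\g$, all tamed $J$ inducing the orientation are almost
K\"ahler if and only if $B$ is negative semi-definite. We do not recover that
extension. Li and Tomassini also point to an alternative argument in
\cite{DLZ2}, which we have not seen, for invariant structures on compact
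quotients. For closed $4$-manifolds, a positive answer to Donaldson's question
is given in the recent preprint \cite{O}, by an analysis of positive currents.

Our proof of Theorem \ref{main} needs neither the cone of positive vectors, nor
the signature of the wedge product, nor the type decomposition of forms. From
\cite{LT} we keep the observation that the elements of $B$ are simple and that
a complex line among them obstructs taming. The other ingredient is the classical
fact that a line on the Klein quadric is a pencil of planes with a common vector
(see \cite[Chapter 6]{GH}). What we add is the use of this vector to construct
the compatible form. The construction works in all dimensions, and it gives
examples asked for in \cite{CD} (see Proposition \ref{higher}).

The other main results of \cite{LT} concern unimodular algebras, and they too
admit short proofs. Let $H^+_J$ and $H^-_J$ be the subspaces of the
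Chevalley--Eilenberg group $H^2(\g)$ represented by closed $J$-invariant and
closed $J$-anti-invariant forms, and let $h_J^\pm$ be their dimensions. Let
$\cK^t_J$ and $\cK^c_J$ be the sets of classes of taming and of compatible
forms, and let $b^+$ be the positive index of the wedge product on $H^2(\g)$.
On manifolds, these groups and cones were studied in \cite{LZ, DLZ}. The next
statement collects Theorems 3.3, 0.4 and 3.10 of \cite{LT} (see Theorems
\ref{decomposition}, \ref{criterion} and \ref{cones}).

\begin{theorem}\label{main-unimodular}
Let $\g$ be $4$-dimensional and unimodular, oriented by $J$. Then $B\wedge B=0$,
and:
\begin{enumerate}
\item[i)] $H^2(\g)=H^+_J\oplus H^-_J$;
\item[ii)] $h_J^-=b^+-1$ if $J$ is tamed, and $h^-_J=b^+$ otherwise;
\item[iii)] if $J$ is tamed, then $\cK^c_J$ is a connected component of
$\{e\in H^+_J \mid e\cdot e>0\}$, and $\cK^t_J=\cK^c_J+H^-_J$.
\end{enumerate}
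\end{theorem}

Section \ref{prelim} fixes notation. Section \ref{tamed} contains the proof of
Theorem \ref{main}, and Section \ref{unimodular} that of Theorem
\ref{main-unimodular}. No result of the papers cited above is used in the
proofs.

\section{Two-vectors and two-forms on a Lie algebra}\label{prelim}
\subsection{Boundaries and simple vectors}
The space $B$ is spanned by the $2$-vectors
\[
\partial(x,y,z)=[x,y]\wedge z+[y,z]\wedge x+[z,x]\wedge y,\qquad x,y,z\in\g .
\]
For a $2$-form $\alpha$ one has $d\alpha(x,y,z)=-\alpha(\partial(x,y,z))$. Hence
\begin{equation}\label{closed}
d\alpha=0\iff\alpha|_B=0 .
\end{equation}

A $2$-vector is \emph{simple} if it has the form $x\wedge y$. In dimension $4$,
any other $2$-vector equals $e_1\wedge e_2+e_3\wedge e_4$ in a suitable basis,
and so has non-zero square. Thus the condition $B\wedge B=0$, which means that
$b\wedge b'=0$ for all $b,b'\in B$, forces every element of $B$ to be simple.

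\subsection{Adapted bases}
We regard $\g$ as a complex vector space by means of $J$, so that
$\C x=\Span\{x,Jx\}$; all spans and dimensions are real. If $\dim\g=4$, a basis
$f_1,\dots,f_4$ is \emph{adapted} when $f_2=Jf_1$ and $f_4=Jf_3$. We write $f^i$
for the dual basis and $f^{ij}=f^i\wedge f^j$. In any adapted basis, the standard
form $f^{12}+f^{34}$ is positive and $J$-invariant.

\section{From tamed to almost K\"ahler}\label{tamed}
\subsection{The normal form}
A taming form vanishes on $B$ and is positive on $x\wedge Jx$ for $x\ne0$. So
every tamed $J$ satisfies
\begin{equation}\label{star}
x\wedge Jx\notin B\qquad\text{for all }x\neq0 .
\end{equation}
Since a compatible form is taming, Theorem \ref{main} follows from the next
result.

\begin{theorem}\label{normal}
Suppose that $\dim\g=4$, that $B\wedge B=0$ and that \eqref{star} holds. Then
there is an adapted basis with
\begin{equation}\label{nf}
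B\subset\Span\{f_1\wedge f_3,\ f_1\wedge f_4\},
\end{equation}
and $f^{12}+f^{34}$ is compatible with $J$.
\end{theorem}

\begin{proof}
\emph{Step 1: the elements of $B$ have a common factor $v\neq0$.}
The complex determinant on $\g\cong\C^2$ is a real linear map
$\det\colon\Lambda^2(\g)\to\C$. Every non-zero element of $B$ has the form
$x\wedge y$, and $y\notin\C x$ by \eqref{star}; hence $\det(x\wedge y)\ne0$. So
$\det$ is injective on $B$, and $\dim B\le2$. If $\dim B\le1$, the claim is
clear. Otherwise $B$ has a basis $x\wedge y$, $x'\wedge y'$. As
$x\wedge y\wedge x'\wedge y'=0$, the planes $\Span\{x,y\}$ and $\Span\{x',y'\}$
share a vector $v\neq0$, which is a factor of both basis elements.

\emph{Step 2: the basis.}
We now have $B=v\wedge U$, where $U=\{u\in\g\mid v\wedge u\in B\}$. This subspace
contains $v$ but, by \eqref{star}, not $Jv$. Enlarge it to a real hyperplane $H$
with $Jv\notin H$, and pick $w\neq0$ in $H\cap JH$. The complex line $\C w$ lies
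in $H$ and $\C v$ does not. Hence $(f_1,f_2,f_3,f_4)=(v,Jv,w,Jw)$ is a basis of
$\g$, and $H=\Span\{f_1,f_3,f_4\}$. The inclusion $B\subset v\wedge H$ is
\eqref{nf}. The form $f^{12}+f^{34}$ vanishes on $f_1\wedge f_3$ and on
$f_1\wedge f_4$, so it is closed by \eqref{closed}.
\end{proof}

\begin{rem}
If a taming form $\omega$ is given, one may take $H=\ker\omega(v,\cdot)$. Note
also that $f^{12}$ and $f^{34}$ are separately closed. Thus the metric for which
the $f_i$ are orthonormal is almost K\"ahler for both orientations.
\end{rem}

\subsection{Equivalent conditions}
Theorem 2.5 of \cite{LT} lists three further conditions equivalent to tameness,
and these can now be read off. Let $\Lambda^\pm_J(\g)$ be the
$(\pm1)$-eigenspaces of the involution $x\wedge y\mapsto Jx\wedge Jy$, with
projections $\pi_\pm$. Let $PC_J\subset\Lambda^+_J(\g)$ be the set of finite sums
of vectors $x\wedge Jx$.

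\begin{cor}\label{five}
If $\dim\g=4$ and $B\wedge B=0$, each of the following is equivalent to
\eqref{star}:
\begin{enumerate}
\item[0)] $J$ is tamed;
\item[1)] $B\cap PC_J=\{0\}$;
\item[2)] $B\cap\Lambda^+_J(\g)=\{0\}$;
\item[3)] $\pi_+B\cap PC_J=\{0\}$;
\item[4)] $J$ is almost K\"ahler.
\end{enumerate}
\end{cor}

\begin{proof}
Each condition plainly implies \eqref{star}. Conversely, \eqref{star} gives 4)
and 0) by Theorem \ref{normal}. A compatible form vanishes on $\pi_+B$ and is
positive on $PC_J\setminus\{0\}$, which gives 3). The involution sends the right
hand side of \eqref{nf} to $\Span\{f_2\wedge f_3,f_2\wedge f_4\}$, so it fixes no
non-zero element of $B$. This gives 2), and hence 1).
\end{proof}

\subsection{Higher dimensions}
Step 2 does not depend on the dimension.

\begin{prop}\label{higher}
Let $\g$ have any even dimension, and suppose that $B\subset v\wedge\g$ for some
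$v\neq0$. Then every tamed $J$ on $\g$ is almost K\"ahler.
\end{prop}

\begin{proof}
Choose $U$ and $H$ as in Step 2. Then $K=H\cap JH$ is a complex hyperplane not
containing $v$, so $\g=\C v\oplus K$ and $H=\R v\oplus K$. The direct sum of
positive invariant forms on $\C v$ and on $K$ vanishes on $v\wedge H\supset B$,
and is therefore compatible with $J$.
\end{proof}

The hypothesis holds whenever $[\g,\g]=\R v$. An example is the symplectic Lie
algebra $\mathfrak{nil}^3\times\R^{2n-3}$, where $\mathfrak{nil}^3$ is the
Heisenberg algebra and $n\geq2$. So in every even dimension $\ge6$ there is a
non-abelian symplectic Lie algebra on which all tamed structures are almost
K\"ahler. The existence of such algebras was left open in the introduction of
\cite{CD}.

\section{The unimodular case}\label{unimodular}
From now on $\dim\g=4$ and $\g$ is unimodular, i.e.\
$\operatorname{tr}\operatorname{ad}_x=0$ for all $x$. Let $\cZ$ and $\cB$ be the
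spaces of closed and of exact $2$-forms. Let $\Lambda^\pm$ be the spaces of
$J$-invariant and $J$-anti-invariant $2$-forms, let $\alpha^\pm$ be the
corresponding components of $\alpha$, and put $\cZ^\pm=\cZ\cap\Lambda^\pm$.

\subsection{The wedge product}
The facts in this subsection are standard (compare \cite{D,LT}). Fix an adapted
basis, put $\eta=f^{12}\wedge f^{34}$, and define $\alpha\cdot\beta$ by
$\alpha\wedge\beta=(\alpha\cdot\beta)\,\eta$. Then
$\Lambda^-=\Span\{f^{13}-f^{24},\,f^{14}+f^{23}\}$ is a positive definite plane.
Its orthogonal complement is $\Lambda^+$, which consists of the forms
\[
\alpha=p f^{12}+q f^{34}+r(f^{13}+f^{24})+s(f^{14}-f^{23}),\qquad
\alpha\cdot\alpha=2(pq-r^2-s^2).
\]
In particular the product has signature $(3,3)$. The number $pq-r^2-s^2$ is the
determinant of the Hermitian form $x\mapsto\alpha(x,Jx)$ on $\C^2$. Therefore
\begin{equation}\label{definite}
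\text{for }\alpha\in\Lambda^+:\qquad
\alpha\cdot\alpha>0\iff\alpha\text{ or }-\alpha\text{ is positive}.
\end{equation}
For an arbitrary $2$-form, $\alpha(x,Jx)=\alpha^+(x,Jx)$ and
$\alpha\cdot\alpha\ge\alpha^+\cdot\alpha^+$. So every positive form has positive
square.

\begin{lemma}\label{perp}
We have $\cZ=\cB^\perp$, and the induced product on $H^2(\g)$ has signature
$(b^+,b^+)$ with $b^+=3-\dim\cB$. Moreover $B\wedge B=0$ and
$B\cap\Lambda^+_J(\g)\cong\cB\cap\Lambda^+$.
\end{lemma}

\begin{proof}
Since $d(\iota_x\eta)=-(\operatorname{tr}\operatorname{ad}_x)\,\eta=0$, all
$3$-forms are closed. So $\alpha\wedge d\gamma=-d\alpha\wedge\gamma$ for every
$2$-form $\alpha$ and $1$-form $\gamma$, whence $\cZ=\cB^\perp$. Thus
$\cB\subset\cZ$ is isotropic, and $H^2(\g)=\cB^\perp/\cB$ has signature
$(3-\dim\cB,\,3-\dim\cB)$.

Define an isomorphism $\alpha\mapsto\alpha^\sharp$ from $2$-forms to $2$-vectors
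by $\beta(\alpha^\sharp)=\alpha\cdot\beta$. It sends $f^{ij}$ to $f_k\wedge f_l$
when $(i,j,k,l)$ is an even permutation, so
$\eta(\alpha^\sharp\wedge\beta^\sharp)=\alpha\cdot\beta$. It takes
$\cB=\cZ^\perp$ onto the annihilator of $\cZ$, which is $B$, and
$\Lambda^+=(\Lambda^-)^\perp$ onto the annihilator of $\Lambda^-$, which is
$\Lambda^+_J(\g)$. The last two assertions follow.
\end{proof}

\subsection{The $J$-decomposition and the criterion for tameness}
Put $\cB'=\{\beta^-\mid\beta\in\cB\}$. By Lemma \ref{perp}, the orthogonal
complement of $\cB'$ in the Euclidean plane $\Lambda^-$ is $\cZ^-$. Hence
\begin{equation}\label{split}
\Lambda^-=\cB'\oplus\cZ^- .
\end{equation}
This splitting takes the place of the Hodge theory used in \cite{LT}. Its
counterpart on closed $4$-manifolds is known; see \cite{DZ} and
\cite[Section 2]{O}.

\begin{theorem}\label{decomposition}
$H^2(\g)=H^+_J\oplus H^-_J$. The sum is orthogonal, and $H^-_J\cong\cZ^-$ is
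positive definite.
\end{theorem}

\begin{proof}
Given $\alpha\in\cZ$, use \eqref{split} to write $\alpha^-=\beta^-+\zeta$ with
$\beta\in\cB$ and $\zeta\in\cZ^-$. Then $\alpha-\beta-\zeta\in\cZ^+$, so
$H^2(\g)=H^+_J+H^-_J$. The remaining assertions hold because $\cZ^-$ is positive
definite and orthogonal to $\cZ^++\cB$.
\end{proof}

\begin{theorem}\label{criterion}
The number $m=\dim(\cB\cap\Lambda^+)$ is $0$ if $J$ is tamed and $1$ otherwise.
Furthermore $h^-_J=b^+-1+m$, $h_J^+=b^++1-m$, and $H^+_J$ has signature
$(1-m,\,b^+)$.
\end{theorem}

\begin{proof}
By \eqref{split} and Lemma \ref{perp},
\[
h^-_J=2-\dim\cB'=2-(\dim\cB-m)=b^+-1+m .
\]
By Theorem \ref{decomposition}, $H^+_J$ has signature
$(b^+-h^-_J,\,b^+)=(1-m,\,b^+)$; in particular $m\le1$. By Lemma \ref{perp} and
Corollary \ref{five}, $m=0$ if and only if $J$ is tamed.
\end{proof}

\subsection{The symplectic cones}
\begin{theorem}\label{cones}
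If $J$ is tamed, then $\cK^c_J$ is a connected component of
$\mathcal P_J=\{e\in H^+_J\mid e\cdot e>0\}$, and $\cK^t_J=\cK^c_J+H^-_J$.
\end{theorem}

\begin{proof}
An exact form has square zero, so it is never positive. Consequently the classes
of two taming forms never add up to zero:
\begin{equation}\label{disjoint}
\cK^t_J\cap(-\cK^t_J)=\emptyset .
\end{equation}
By \eqref{definite}, $\mathcal P_J=\cK^c_J\cup(-\cK^c_J)$. These two sets are
convex and open in $H^+_J$, disjoint by \eqref{disjoint}, and non-empty by
Theorem \ref{normal}. So they are the components of $\mathcal P_J$.

Adding an element of $\cZ^-$ to a taming form gives a taming form. Hence
$\cK^t_J+H^-_J=\cK^t_J$, and by Theorem \ref{decomposition} it remains to show
that $\cK^t_J\cap H^+_J\subset\cK^c_J$. A class in this intersection has positive
square, so it lies in $\cK^c_J$ or in $-\cK^c_J$. The second case is excluded by
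\eqref{disjoint}.
\end{proof}

This completes the proof of Theorem \ref{main-unimodular}.

\subsection{Examples}
Condition \eqref{star} describes all tamed structures on the two algebras for
which \cite{LT} exhibits families of non-tamed ones.

\smallskip
{\bf 1)} On $\mathfrak{nil}^3\times\R$, with $[e_1,e_3]=e_2$, we have
$B=\R\,e_2\wedge e_4$. So $J$ is almost K\"ahler if and only if the centre
$\Span\{e_2,e_4\}$ is not a complex line.

\smallskip
{\bf 2)} On $\mathfrak{nil}^4$, with $[e_4,e_2]=e_1$ and $[e_4,e_3]=e_2$, we have
$B=e_1\wedge H$ for $H=\Span\{e_1,e_2,e_3\}$. So $J$ is almost K\"ahler if and
only if $Je_1\notin H$. In that case the standard form of the basis
$(e_1,Je_1,w,Jw)$ is compatible with $J$ for any non-zero $w\in H\cap JH$.

\end{document}
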